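\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bB}{\mathbf B}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lap}{\Delta^{L^p}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
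\DeclareMathOperator{\Div}{div}

\allowdisplaybreaks

\begin{document}

\title[The Bochner Laplacian with resonant or degenerate wells]{Semiclassical eigenvalue asymptotics for the Bochner Laplacian with resonant or degenerate discrete wells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bochner Laplacian on high tensor powers of a Hermitian line bundle whose magnetic intensity has a positive minimum, attained at finitely many non-degenerate wells. If the curvature has constant rank near the wells, then every eigenvalue has a complete asymptotic expansion; no simplicity or non-resonance condition is needed. For symplectic wells, we estimate all eigenvalues uniformly and find the optimal remainder. For curvature of arbitrary rank, we obtain two terms with an optimal remainder, and we show that a complete expansion need not exist.
\end{abstract}


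\maketitle

\tableofcontents

\section{Introduction}

Let $X$ be a closed manifold of dimension $d$ with a Riemannian metric $g$, and let $L\to X$ be a Hermitian line bundle carrying a Hermitian connection $\nabla^L$ with curvature $R^L$. The tensor power $L^p$, $p\in\NN$, inherits a connection $\nabla^{L^p}$. This paper concerns the eigenvalues $\lambda_1(\Lap)\leq\lambda_2(\Lap)\leq\cdots$, repeated according to multiplicity, of the Bochner Laplacian
\[
\Lap=\big(\nabla^{L^p}\big)^*\nabla^{L^p}
\]
in the limit $p\to\infty$.

The magnetic field is the closed real 2-form $\bB=iR^L$. We do not require it to be non-degenerate. Define the endomorphism $B$ of $TX$ and the magnetic intensity $\tau$ by
\[
\bB(u,v)=g(Bu,v),\qquad \tau=\Tr^+B=\tfrac12\Tr(B^*B)^{1/2}.
\]
Write $\tau_0=\min\tau$ and $W=\tau^{-1}(\tau_0)$, and let $d_W$ be the distance to $W$. The following condition of discrete wells is in force throughout.

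\begin{ass}\label{a:1}
We have $\tau_0>0$, the set $W$ is finite, and $C^{-1}d_W^2\leq\tau-\tau_0\leq Cd_W^2$ for some $C>0$.
\end{ass}

If $\tau$ is smooth near $W$, the inequalities say that its Hessian is positive definite at each well. Some of our results use a second condition, which implies this smoothness.

\begin{ass}\label{a:2}
Each point of $W$ has a neighborhood on which the rank of $B$ is constant. The rank may vary from one well to another.
\end{ass}

We attach two model operators to a well $x_0\in W$. Put $K=\ker B_{x_0}$, $k=\dim K$ and $d=2n+k$. Near $x_0$, let $\cK\subset TX$ be the spectral subbundle of $B^*B$ belonging to its $k$ smallest eigenvalues. Then $B=B'\oplus B''$ on $\cK^\perp\oplus\cK$. Accordingly $\tau=\tau'+\tau''$, and $\tau'$ is smooth. By Lemma~\ref{l:coord} below, $\tau'-\tau_0$ and $\bB|_{\cK}$ vanish to second order at $x_0$. Let $Q(Z)\in\RR$ and $b(Z)\in\Lambda^2K^*$, $Z\in T_{x_0}X$, be their quadratic Taylor terms. For fixed $\eta\in K^\perp$, the 2-form $T\mapsto b(\eta+T)$ on $K$ has a polynomial primitive $\alpha$. The first model operator is
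\[
\cM(\eta)=|D_T-\alpha|^2+Q(\eta+T)\quad\text{in }L^2(K),\qquad D_T=-i\partial_T.
\]
Set
\begin{equation}\label{e:nu}
\nu(x_0)=\inf_{\eta\in K^\perp}\inf\sigma(\cM(\eta)),\qquad \nu=\min_{x\in W}\nu(x),
\end{equation}
and $W_0=\{x\in W:\nu(x)=\nu\}$.

Under Assumption~\ref{a:2} we have $b=0$ and $Q=\frac12\operatorname{Hess}\tau(x_0)$. Viewing quadratic forms as symmetric endomorphisms, we get $\nu(x_0)=\Tr(Q|_K)^{1/2}$, which is zero if $k=0$. Let
\[
Q_*(\eta)=\min_{T\in K}Q(\eta+T),\qquad\eta\in K^\perp,
\]
and let $\pm i\omega_1,\dots,\pm i\omega_n$, with $\omega_r>0$, be the eigenvalues of $(B'_{x_0})^{-1}Q_*$. The second model operator $\cD_{x_0}$, defined in \eqref{e:D}, is a harmonic oscillator in $L^2(\RR^n)$ with eigenvalues
\[
\mu(x_0,m)=c(x_0)+\sum_{r=1}^n(2m_r+1)\omega_r,\qquad m\in\ZZ_{\geq0}^n.
\]
The real constant $c(x_0)$ depends on finite jets of $g$ and $\bB$ at $x_0$; we do not compute it in closed form. Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of $\cD=\bigoplus_{x\in W_0}\cD_x$.

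\begin{thm}\label{t:main}
Under Assumptions~\ref{a:1} and \ref{a:2}, for every $j\in\NN$ there are real numbers $a_{l,j}$ such that, for every $N\geq0$,
\begin{equation}\label{e:main}
\lambda_j(\Lap)=p\tau_0+p^{1/2}\nu+\mu_j+\sum_{l=1}^Na_{l,j}p^{-l/2}+\cO\big(p^{-(N+1)/2}\big).
\end{equation}
\end{thm}

More can be said when the wells are symplectic.

\begin{thm}\label{t:sympl}
Suppose that Assumption~\ref{a:1} holds and that $B$ is invertible at every well, so that $d=2n$ and $\nu=0$.
\begin{enumerate}
\item There is a constant $C$ such that, for all $j\geq1$ and all $p\geq1$,
\[
|\lambda_j(\Lap)-p\tau_0-\mu_j|\leq Cj^{3/(2n)}p^{-1/2}.
\]
\item Suppose that, for each $x\in W$, the parity of $|m|$ is the same for all $m$ with $\mu(x,m)=\mu_j$. Then \eqref{e:main} contains only integer powers of $p$. This applies if $j=1$ or if $\mu_j$ is simple.
\item If no well satisfies a relation $\omega_r=\omega_s+\omega_{s'}$, where $s=s'$ is allowed, then $\lambda_j(\Lap)=p\tau_0+\mu_j+\cO(p^{-1})$ for every $j$. If some well does, then $a_{1,j}\neq0$ for some $j$, either for $g$ or for a conformal metric with the same wells and the same 2-jets there.
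\end{enumerate}
\end{thm}

The next two theorems describe what happens without Assumption~\ref{a:2}.

\begin{thm}\label{t:general}
Under Assumption~\ref{a:1} alone, for every $j\in\NN$,
\[
\lambda_j(\Lap)=p\tau_0+p^{1/2}\nu+\cO(p^{1/4}).
\]
In general the remainder is not $o(p^{1/4})$.
\end{thm}

\begin{thm}\label{t:example}
Every closed 4-manifold carries a metric and a Hermitian connection on the trivial line bundle with the following properties. The function $\tau$ has a unique minimum point, $\tau_0=1$, and $\tau$ is smooth near this point with positive definite Hessian. For some $c_0,c_1,c_2\in\RR$,
\[
\lambda_1(\Lap)=p+\tfrac85p^{1/2}+c_0+\Big(c_1+\tfrac{16}{125}\dist\big(\tfrac32p^{1/2}+c_2,\ZZ\big)^2\Big)p^{-1/2}+\cO(p^{-4/5}).
\]
In particular, $\lambda_1(\Lap)$ has no complete asymptotic expansion in real powers of $p$.
\end{thm}

Our starting point is the theorem of Kordyukov \cite{Ko19}. For symplectic $\bB$ and fixed $j$, he proved that $\lambda_j(\Lap)=p\tau_0+\mu_j+\cO(p^{-1/2})$, and he obtained a complete expansion when $\mu_j$ is simple. He defines $\mu_j$ by a Toeplitz operator; the two definitions agree, since both give the limit of $\lambda_j(\Lap)-p\tau_0$. Dimension two is treated in \cite{HK11,HK15,RV15}, and Euclidean $\RR^3$ in \cite{HK13,HKRV}.

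The closest later results are due to Morin \cite{Mo22,Mo24,Mo-rev}. He found the terms of order $p^{1/2}$ and $1$ for fields of constant rank, using Birkhoff normal forms. The length of his expansions is limited by the resonances among the positive eigenvalues of $iB_{x_0}$ and among the eigenvalues of $(Q|_K)^{1/2}$. They are complete when each of these two families is rationally independent, and the resonant case is raised as a question in \cite{Mo24}. Theorem~\ref{t:main} removes these conditions, as well as Kordyukov's simplicity condition. Under non-resonance conditions, the normal forms of \cite{Mo22} also describe excited states, and \cite{Mo-rev} notes that half-integer powers are absent when the limiting oscillator has simple spectrum. For variable rank, the general estimates of Helffer and Mohamed \cite{HM96} give $\lambda_1(\Lap)=p\tau_0+\cO(p^{3/4})$, and we know of no earlier determination of the second term. The oscillation in Theorem~\ref{t:example} is of Little--Parks type, which is familiar for wells along closed curves \cite{FP15,DV20}. In our example the well is a single point, and the curve appears only in the model operator.

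\begin{rem}
If $L$ is trivial and $\nabla^L=d-i\mathbf A$, then $\hbar^2\Lap$ with $\hbar=1/p$ is the magnetic Schr\"odinger operator $(i\hbar d+\mathbf A)^*(i\hbar d+\mathbf A)$. In this case our proofs apply to all real $p\geq1$.
\end{rem}

\begin{rem}
Replacing $g$ by $(\tau/f)g$ turns the intensity into any given positive smooth function $f$ when $\bB$ is symplectic. The $\omega_r$ then depend only on $\bB$ and the Hessian of $f$, so they can be prescribed. By Theorem~\ref{t:sympl}(3), the remainder $\cO(p^{-1/2})$ of \cite{Ko19} is therefore attained, for a suitable metric, on every prequantized closed symplectic manifold of dimension at least four.
\end{rem}

Here is the plan of the paper. Section~\ref{s:upper} produces approximate eigensections by three formal reductions. Each reduction only separates one spectral level from the others, so resonances create no small denominators. The rescaling follows \cite{MM08,HK13}, the algebraic step is that of Schrieffer and Wolff \cite{SW66}, and multiple levels are handled by the classical device used for electric wells \cite{Si83,HS84}. Section~\ref{s:lower} shows that no eigenvalue is missed and proves the asymptotic formulas of Theorems~\ref{t:main}--\ref{t:general}. It rests on a version of the Weitzenb\"ock formula behind \cite{GU88,MM02}, completed by a second square in the directions of $\cK$. Section~\ref{s:example} contains the examples.

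\section{Upper bounds}\label{s:upper}

Throughout, we write
\[
\eps=p^{-1/4},\qquad h=p^{-1/2},\qquad \Lambda_p=p\tau_0+p^{1/2}\nu,\qquad q_p(u)=\|\nabla^{L^p}u\|^2.
\]
Repeated coordinate indices are summed. When $k=0$, all objects related to $K$ are to be omitted. We use the IMS formula and the Agmon identity:
\begin{gather*}
q_p(u)=\sum q_p(\chi_iu)-\sum\|u\,d\chi_i\|^2\quad\text{if }\sum\chi_i^2=1,\\
q_p(fu)=\lambda\|fu\|^2+\|u\,df\|^2\quad\text{if }\Lap u=\lambda u,
\end{gather*}
where $\chi_i$ and $f$ are real Lipschitz functions.

\subsection{Approximate eigenfunctions: main result}

\begin{thm}\label{t:qmodes}
Let $x_0\in W$.
\begin{enumerate}
\item There are sections $\phi_i^p\in C^\infty(X,L^p)$, $i\in\NN$, such that
\[
\big\|\big(\Lap-p\tau_0-p^{1/2}\nu(x_0)\big)\phi_i^p\big\|=\cO(p^{1/4}).
\]
\item Under Assumption~\ref{a:2}, there are real formal power series $\mu_i(h)$, $i\in\NN$, whose constant terms list the eigenvalues of $\cD_{x_0}$, and for each $N$ there are sections $\phi_{iN}^p$ such that
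\[
\big\|\big(\Lap-p\tau_0-p^{1/2}\nu(x_0)-\mu_i^{(N)}(h)\big)\phi_{iN}^p\big\|=\cO(h^{N+1}).
\]
Here $\mu_i^{(N)}$ is the truncation of $\mu_i(h)$ at degree $N$.
\end{enumerate}
In both cases the scalar product of the $i$th and $i'$th sections is $\delta_{ii'}+\cO(\eps)$.
\end{thm}

We pass from such estimates to eigenvalues by a residual bound of Davis--Kahan type \cite{DK70}.

\begin{lem}\label{l:compare}
Let $\cA_1\leq\lambda$ be a self-adjoint operator in a Hilbert space $\cV$ of dimension $j$. Let $\cA_2$ be a self-adjoint operator which is bounded below and has discrete spectrum. Suppose that a linear map $\Phi:\cV\to\operatorname{Dom}\cA_2$ satisfies $\|\Phi f\|\geq\frac12\|f\|$ and $\|\cA_2\Phi-\Phi\cA_1\|\leq\delta$. Then $\lambda_j(\cA_2)\leq\lambda+2\delta$.
\end{lem}

\begin{proof}
Take $\gamma>2\delta$ and let $P_+$ be the spectral projection of $\cA_2$ for $(\lambda+\gamma,\infty)$. Then
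\[
P_+\Phi=\int_0^\infty e^{-s\cA_2}P_+(\cA_2\Phi-\Phi\cA_1)e^{s\cA_1}\,ds,
\]
so $\|P_+\Phi\|\leq\delta/\gamma<\frac12$. Hence $(1-P_+)\Phi$ is injective, and $1-P_+$ has rank at least $j$.
\end{proof}

In particular, Theorem~\ref{t:qmodes}(1) implies, for each $j$,
\begin{equation}\label{e:upper}
\lambda_j(\Lap)\leq\Lambda_p+C_jp^{1/4}.
\end{equation}
We now turn to the proof of Theorem~\ref{t:qmodes}, with $x_0$ fixed.

\subsection{Local coordinates and the first model operator}

Let $a_1,\dots,a_n$ be the positive eigenvalues of $iB_{x_0}$, so that $\tau_0=\sum a_r$. On $\RR^{2n}_y\times\RR^k_t$ put
\[
A^0=\tfrac12\sum_{r=1}^na_r(y_{2r-1}dy_{2r}-y_{2r}dy_{2r-1}),\qquad\bB_0=dA^0.
\]

\begin{lem}\label{l:coord}
Both $\tau'-\tau_0$ and $B''$ vanish to second order at $x_0$. There are coordinates $x=(y,t)$, centered and orthonormal at $x_0$, and a unitary frame of $L$, in which $\nabla^L=d-iA$ with
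\[
A=A^0+\alpha+\cO(|x|^4),\qquad\alpha=\alpha_a(y,t)\,dt_a,
\]
where the $\alpha_a$ are cubic forms. In these coordinates $b=d_t\alpha$, and $\cK$ has an orthonormal frame
\begin{equation}\label{e:frame}
e_a=\partial_{t_a}+\cO(|x|)\partial_t+\cO(|x|^2)\partial_y.
\end{equation}
The intensity $\tilde\tau$ of $\bB_0$ with respect to $g$ equals $\tau_0+Q+\cO(|x|^3)$. Under Assumption~\ref{a:2} one can take $A=A^0$.
\end{lem}

\begin{proof}
Start with coordinates which are orthonormal at $x_0$ and in which $\bB_{x_0}=\bB_0$. Since $\tau'(x)+\tau'(-x)=2\tau_0+\cO(|x|^2)$ and $\tau''\geq0$, Assumption~\ref{a:1} gives $\tau''=\cO(|x|^2)$. The first assertion follows.

Write $\bB=\bB_0+\beta_1+\cO(|x|^2)$ with $\beta_1$ linear, and choose an orthonormal frame $e_a=\partial_{t_a}+\cO(|x|)$ of $\cK$. Both $\bB(e_a,e_{a'})$ and $\bB_0(e_a,e_{a'})$ are $\cO(|x|^2)$, so $\beta_1$ has no $dt\wedge dt$ component. A quadratic primitive of $\beta_1$ is thus closed on the planes $y=\mathrm{const}$. Subtracting an exact form, we get $\beta_1=d\gamma$ with $\gamma=\gamma_r\,dy_r$.

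Suppose in general that $\bB=\bB_0+\cO(|x|^{m-1})$ with $m\geq2$, and that $\gamma=\gamma_r\,dy_r$ has homogeneous coefficients of degree $m$. Define $V=V_r\partial_{y_r}$ by $\iota_V\bB_0=-\gamma$. The substitution $x\mapsto x+V(x)$ changes $\bB$ by $-d\gamma+\cO(|x|^m)$. With $m=2$, this removes $\beta_1$. With $m=3$ and $\gamma$ the $dy$ part of a cubic primitive of the quadratic term of $\bB$, it leads to $\bB=\bB_0+d\alpha+\cO(|x|^3)$. Integrating the remainder radially gives the stated form of $A$.

Now $\iota_{e_a}\bB=\cO(|x|^2)$ implies $\iota_{e_a}\bB_0=\cO(|x|^2)$, which is \eqref{e:frame}. It follows that $b=d_t\alpha$. Next, $\tau'$ is a smooth function of the pair $(g_x,\bB_x)$. At $(g_{x_0},\bB_0)$, its differential in the second argument involves only the $dy\wedge dy$ components. For $\bB-\bB_0=\cO(|x|^2)$ these components are $\cO(|x|^3)$, so $\tau'=\tilde\tau+\cO(|x|^3)$.

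If the rank is constant, Darboux's theorem gives coordinates in which $\bB$ has constant coefficients. A linear change then proves the last assertion.
\end{proof}

\begin{lem}\label{l:model}
The infimum defining $\nu(x_0)$ is attained at some $\eta$, and $\cM(\eta)$ has a normalized ground state $\varphi\in\cS(\RR^k)$.
\end{lem}

\begin{proof}
Let $Z=(\eta,T)$, and let $m_\eta$ be the quadratic form of $\cM(\eta)$ on $C_c^\infty(\RR^k)$. Assumption~\ref{a:1} gives $Q(Z)+\Tr^+b(Z)\geq c|Z|^2$. For a constant skew matrix $J$ of norm at most one,
\[
\|(D_T-\alpha)f\|^2\geq\tfrac12\int J^{aa'}b_{aa'}|f|^2.
\]
This is the flat case of Lemma~\ref{l:bochner}, whose proof is independent of the present section. Localize to unit balls by the IMS formula. On each ball choose $J$ so that $\frac12J^{aa'}b_{aa'}=\Tr^+b$ at the center. This gives the lower bound $\int(\Tr^+b-C(1+|Z|))|f|^2$ for the left side. Hence $m_\eta(f)\geq\int(c|Z|^2-C)|f|^2$ with a new $c>0$. Since $|Q|\leq C|Z|^2$, we also get
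\[
m_\eta(f)+C\|f\|^2\geq c\big(\|(D_T-\alpha)f\|^2+\||Z|f\|^2\big).
\]
So the Friedrichs extension has compact resolvent, and its lowest eigenvalue $e(\eta)$ tends to $+\infty$ with $|\eta|$.

Let $\varphi_\eta$ be a normalized ground state. The Agmon identity with weights $e^{\min(|T|,s)}$, $s\to\infty$, bounds $\|e^{|T|}\varphi_\eta\|+\|e^{|T|}(D_T-\alpha)\varphi_\eta\|$ locally uniformly in $\eta$. The coefficients being polynomials, elliptic regularity gives $\varphi_\eta\in\cS$. Using $\varphi_\eta$ as a test function for $m_{\eta'}$ shows that $e$ is locally Lipschitz. Thus $e$ attains its minimum.
\end{proof}

We fix such $\eta$ and $\varphi$. Under Assumption~\ref{a:2} we take $A=A^0$. Then $\eta=0$, and $\varphi$ is a multiple of $e^{-\langle MT,T\rangle/2}$ with $M=(Q|_K)^{1/2}$.

\subsection{Rescaling and formal asymptotic expansions}

Let $\rho\,dx$ be the Riemannian density and $\Pi_r=D_{x_r}-pA_r$. Then
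\[
\rho^{1/2}\Lap\rho^{-1/2}=\Pi_rg^{rs}\Pi_s+V,
\]
where $V=\rho^{-1/2}\partial_r(g^{rs}\partial_s\rho^{1/2})$. Substitute
\[
y=\eps\eta+\eps^2Y,\qquad t=\eps T,
\]
and remove the constant form $A^0(\eps\eta)$ by a gauge transformation. With $Z=(\eta,T)$ and $\pi_r=D_{Y_r}-A^0_r(Y)$, we obtain
\begin{equation}\label{e:momenta}
h\Pi_{y_r}=\pi_r+\cO(\eps^2),\qquad h\Pi_{t_a}=\eps\big(D_{T_a}-\alpha_a(Z)\big)+\cO(\eps^2).
\end{equation}
The remainders are multiplication operators, and their coefficients of $\eps^2$ in the first formula depend only on $Z$. Taylor expansion turns $p^{-1}\rho^{1/2}\Lap\rho^{-1/2}$ into a formal series $H=\sum_{l\geq0}\eps^lH_l$ of symmetric differential operators with polynomial coefficients, with $H_0=\sum\pi_r^2$.

Fix a cut-off function $0\leq\chi\leq1$, supported in a small chart and equal to one near $x_0$. For $w\in L^2(\RR^d_{Y,T})$, define a section $\iota_pw$ by undoing the substitution (normalized to be unitary) and the gauge transformation, and multiplying by $\chi\rho^{-1/2}$. The map $\iota_p$ is a contraction. For $w\in\cS(\RR^d)$, Taylor's formula gives $\|\iota_pw\|=\|w\|+\cO(\eps^\infty)$ and
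\begin{equation}\label{e:taylor}
\Big\|p^{-1}\Lap\iota_pw-\iota_p\sum_{l\leq N}\eps^lH_lw\Big\|\leq C_N\eps^{N+1}|w|_N,
\end{equation}
where $|\cdot|_N$ is a Schwartz seminorm.

Regard $\bB_0$ as an invertible $2n\times2n$ matrix and introduce the guiding center $\Gamma=Y-\bB_0^{-1}\pi$. Then
\[
[\pi_r,\pi_s]=i(\bB_0)_{rs},\qquad[\Gamma_r,\pi_s]=0,\qquad[\Gamma_r,\Gamma_s]=i(\bB_0^{-1})_{rs}.
\]
A metaplectic transformation, which preserves $\cS$, therefore identifies $L^2(\RR^{2n}_Y)$ with $L^2(\RR^n_\xi\times\RR^n_z)$ in such a way that $\pi$ acts in $\xi$ and $\Gamma$ acts in $z$. The operator $H_0$ becomes a harmonic oscillator in $\xi$. Its lowest eigenvalue $\tau_0$ is simple, with normalized eigenfunction $\Omega(\xi)$.

\begin{lem}\label{l:formal}
Let $\cA=\sum_{l\geq0}\eps^l\cA_l$ be a formal series of symmetric operators mapping a pre-Hilbert space $\cV$ into itself. Suppose that there are symmetric operators $P,R$ on $\cV$ with $P^2=P$, $\cA_0P=RP=0$ and $\cA_0R=1-P$. Then there is a formally unitary series $U=1+\sum_{l\geq1}\eps^lU_l$ such that $U^{-1}\cA U$ commutes with $P$. The restriction $\cA'=\sum_{l\geq1}\eps^l\cA'_l$ of $U^{-1}\cA U$ to $P\cV$ satisfies
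\[
\cA_1'=P\cA_1P,\qquad\cA_2'=P\cA_2P-P\cA_1R\cA_1P.
\]
Both $U_l$ and $\cA'_l$ are linear combinations of products of $P,R,\cA_0,\cA_1,\dots$ in which the indices add up to $l$. The difference $\cA'_l-P\cA_lP$ does not involve $\cA_l$.
\end{lem}

\begin{proof}
Suppose that the coefficients of order less than $l$ commute with $P$. The operator $G=P\cA_lR-R\cA_lP$ is skew-symmetric, and
\[
[\cA_0,G]=-P\cA_l(1-P)-(1-P)\cA_lP.
\]
So $e^{-\eps^lG}\cA e^{\eps^lG}$ has the same coefficients of order less than $l$, and its coefficient of order $l$ is the block diagonal part of $\cA_l$. Iterate for $l=1,2,\dots$. The remaining assertions are read off from this construction.
\end{proof}

We will apply the lemma when $\cV$ is a Schwartz space and $\cA_0$ is a harmonic oscillator in some of the variables, minus one of its eigenvalues. The spectral projection $P$ and the reduced resolvent $R$ then preserve $\cV$, as Hermite expansions show.

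The lemma also gives the formal version of Rellich's theorem: \emph{a formal series of Hermitian matrices is diagonalized by a formally unitary series.} Indeed, a series which is not scalar can be written as $f(h)+h^s\cA$, with $f$ scalar and $\cA_0$ non-scalar and singular. The lemma splits $\cA$ into two smaller blocks, and one concludes by induction on the size.

\subsection{Construction of approximate eigenfunctions}\label{s:construction}

\par\noindent{\bf The first reduction.} Apply Lemma~\ref{l:formal} to $H-\tau_0$, with $P$ the projection onto $\Omega$. We obtain $U$ and a series $H'$ acting on $\cS(\RR^n_z\times\RR^k_T)$. Put $G(x)=\sum_{r,s\leq2n}g^{rs}(x)\pi_r\pi_s$. By \eqref{e:momenta} and $g^{rs}(0)=\delta^{rs}$,
\begin{align*}
H_1&=dG_0(Z),\\
H_2&=|D_T-\alpha(Z)|^2+\tfrac12d^2G_0(Z,Z)+dG_0(\Gamma,0)+(\text{terms odd in }\pi).
\end{align*}
The odd terms do not contribute to $PH_2P$.

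The ground state of $G(x)$ is a Gaussian depending smoothly on $x$, and its eigenvalue is $\tilde\tau(x)$. A formal eigenvalue whose eigenvector starts with $\Omega$ is unique, as one sees by pairing two such eigenvalue equations. Hence Lemma~\ref{l:formal}, applied to $G(\eps Z)-\tau_0$ for any fixed $Z$, produces the Taylor series of $\tilde\tau(\eps Z)-\tau_0$. By Lemma~\ref{l:coord}, this gives $P\,dG_0\,P=0$ and
\begin{equation}\label{e:H2}
H_1'=0,\qquad H_2'=|D_T-\alpha(Z)|^2+Q(Z)=\cM(\eta).
\end{equation}
Let $f_i\in\cS(\RR^n_z)$ be orthonormal. By \eqref{e:taylor} and \eqref{e:H2}, the sections
\[
\phi_i^p=\iota_p(1+\eps U_1+\eps^2U_2)(\Omega\otimes f_i\otimes\varphi)
\]
prove Theorem~\ref{t:qmodes}(1), since $p\eps^3=p^{1/4}$.

\medskip\par\noindent{\bf The second reduction.} From now on Assumption~\ref{a:2} holds, so
\begin{equation}\label{e:Hconst}
H=\zeta_r\,g^{rs}(\eps^2Y,\eps T)\,\zeta_s+\eps^4V(\eps^2Y,\eps T),\qquad\zeta=(\pi,\eps D_T).
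\end{equation}
This is invariant under $(\eps,T)\mapsto(-\eps,-T)$. Thus $H_l$ and $H'_l$ have parity $(-1)^l$ under $T\mapsto-T$.

Give weight $1$ to $T$ and $D_T$, weight $2$ to $\Gamma$, and weight $0$ to operators acting only in $\xi$. Then $H_l$ has weight at most $l$, and so do $U_l$ and $H_l'$. In particular $H'_l$ is a polynomial in $\Gamma,T,D_T$. Reordering these operators only creates terms of lower weight. The part of $H'_l$ of weight exactly $l$ can therefore be computed from the top weight parts of $H_0,\dots,H_l$, with $\eps^2\Gamma,\eps T,\eps D_T$ replaced by commuting parameters $y,t,\kappa$.

These top weight parts add up to the Taylor series of $g^{rs}(y,t)\zeta_r\zeta_s$ with $\zeta=(\pi,\kappa)$. Completing the square in $\pi$ shows that the lowest eigenvalue of this operator is
\[
\tau(y,t)+g_{\cK}^{aa'}(y,t)\kappa_a\kappa_{a'},
\]
where $g_\cK^{aa'}$ is the inverse of the matrix $g(\partial_{t_a},\partial_{t_{a'}})$. By the uniqueness argument above, its Taylor series gives the top weight parts of the $H'_l$. Let $Q(\cdot,\cdot)$ be the polar form of $Q$. Taking the parity in $T$ into account, we find
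\begin{align*}
H_3'&=2Q(\Gamma,T)+(\text{terms free of }\Gamma),\\
H_4'&=Q(\Gamma)+(\text{terms of degree at most one in }\Gamma).
\end{align*}

Apply Lemma~\ref{l:formal} to $\eps^{-2}H'-\nu(x_0)$, with $P'$ the projection onto $\varphi$ and $R'$ the reduced resolvent of $\cM(0)$. Since $\varphi$ is even, the odd coefficients of the reduced series vanish. So this series has the form $h\sum_{l\geq0}h^l\cD_l$ and acts on $\cS(\RR^n_z)$. We define
\begin{equation}\label{e:D}
\cD_{x_0}=\cD_0=P'H_4'P'-P'H_3'R'H_3'P'.
\end{equation}
Choose the axes in $K$ so that $Q(T)=\sum\nu_a^2T_a^2$, and write $Q(\Gamma,T)=\sum\beta_a(\Gamma)T_a$. Since $P'T_aR'T_{a'}P'=\delta_{aa'}(2\nu_a)^{-2}P'$, the quadratic part of $\cD_0$ is
\[
Q(\Gamma)-\sum\nu_a^{-2}\beta_a(\Gamma)^2=Q_*(\Gamma).
\]
Thus $\cD_0$ is $Q_*(\Gamma)$ plus a real affine function of $\Gamma$. A phase space translation and a metaplectic transformation take it to $c(x_0)+\sum\omega_r(D_{z_r}^2+z_r^2)$, as announced in the Introduction.

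\medskip\par\noindent{\bf The third reduction.} Let $\mu$ be an eigenvalue of $\cD_0$. Lemma~\ref{l:formal}, with parameter $h$, reduces $\sum h^l\cD_l-\mu$ to a series of Hermitian matrices
\begin{equation}\label{e:matrix}
\mathsf N(h)=h\mathsf N_1+h^2\mathsf N_2+\cdots,\qquad\mathsf N_1=P_\mu\cD_1P_\mu,
\end{equation}
on the eigenspace of $\mu$. Here $P_\mu$ is the projection onto this eigenspace. We diagonalize $\mathsf N(h)$ formally.

Doing this for every $\mu$ and composing all the transformations, we obtain an orthonormal basis $\{\psi_i\}$ of eigenfunctions of $\cD_0$, real series $\mu_i(h)$, and series $\Psi_i$ with coefficients in $\cS(\RR^d)$ such that
\[
\Psi_i=\Omega\otimes\psi_i\otimes\varphi+\cO(\eps),\qquad H\Psi_i=\big(\tau_0+h\nu(x_0)+h^2\mu_i(h)\big)\Psi_i.
\]
Let $\phi_{iN}^p$ be the image under $\iota_p$ of $\Psi_i$ truncated at degree $2N+5$ in $\eps$. By \eqref{e:taylor}, these sections prove Theorem~\ref{t:qmodes}(2).

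\section{Lower bounds}\label{s:lower}

We first derive a rough lower bound and an Agmon estimate, valid for any rank. We then show, for constant rank, that every section of low energy lies near the span of the approximate eigensections. Lemma~\ref{l:compare} turns this into lower bounds for the eigenvalues.

\subsection{Agmon estimates}

Let $J=(J^{rs})$ be a smooth real bivector field on a chart, with operator norm at most one. Put
\begin{gather*}
S(\zeta)=(g^{rs}+iJ^{rs})\bar\zeta_r\zeta_s\geq0,\qquad\tau_J=\tfrac12J^{rs}\bB_{rs},\\
v^s=-\tfrac12\rho^{-1}\partial_r(\rho J^{rs}),\qquad\Pi^v_r=\Pi_r+v_r.
\end{gather*}
At each point, the maximum of $\tau_J$ over all such $J$ is $\tau$. Integrals on $X$ are taken with respect to the Riemannian density.

\begin{lem}\label{l:bochner}
For $u$ supported in the chart,
\[
q_p(u)=\int S(\Pi^vu)+\int\big(p\tau_J+|v|^2-\tfrac12J^{rs}(dv)_{rs}\big)|u|^2.
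\]
\end{lem}

\begin{proof}
We have $[\Pi_r^v,\Pi_s^v]=i(p\bB-dv)_{rs}$. Integration by parts gives
\[
\int iJ^{rs}\overline{\Pi^v_ru}\,\Pi^v_su=-2\int v^s\bar u\,\Pi^v_su-\tfrac12\int J^{rs}(p\bB-dv)_{rs}|u|^2.
\]
Take the real part and add
\[
\int|\Pi^vu|^2=q_p(u)+2\operatorname{Re}\int v^s\bar u\,\Pi^v_su-\int|v|^2|u|^2.\qedhere
\]
\end{proof}

Near a well, let $J'$ be the smooth bivector field corresponding to $B'(B'^*B')^{-1/2}\oplus0$. Then $\tau_{J'}=\tau'$ and $S(\zeta)=S'(\zeta)+|\zeta|_{\cK}|^2$. The form $S'$ is non-negative, has smooth coefficients, and equals $\sum_{r\leq n}|\zeta_{2r-1}+i\zeta_{2r}|^2$ at the well. For $u$ supported near the well, we get
\begin{equation}\label{e:split}
q_p(u)\geq\int S'(\Pi^vu)+\|\Pi^vu|_\cK\|^2+\int(p\tau'-C)|u|^2.
\end{equation}

\begin{lem}\label{l:agmon}
There are $c,C>0$ such that, for all sections $u$,
\begin{equation}\label{e:rough}
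q_p(u)\geq\int\big(p\tau_0+cp\,d_W^2-Cp^{1/2}\big)|u|^2.
\end{equation}
If $u$ is a normalized eigensection with eigenvalue at most $p\tau_0+C_0p^{1/2}$, then $\tilde u=e^{d_W/\eps}u$ satisfies
\begin{equation}\label{e:agmon}
\|\tilde u\|+\eps^{-1}\|d_W\tilde u\|\leq C_1,\qquad q_p(\tilde u)\leq p\tau_0\|\tilde u\|^2+C_1p^{1/2},
\end{equation}
where $C_1$ does not depend on $p$.
\end{lem}

\begin{proof}
Localize to balls of radius $\eps$ by the IMS formula, at a cost of $Cp^{1/2}\|u\|^2$. On each ball apply Lemma~\ref{l:bochner} with a field $J$ such that $\tau_J=\tau$ at the center.

Outside a fixed neighborhood of $W$, take $J$ constant in one of finitely many orthonormal frames. Then $\tau_J\geq\tau-C\eps$ on the ball. Near $W$, take $J=J'+J''$, where $J''$ is constant in the frame $e_a$ of $\cK$. The derivatives of $\bB(e_a,e_{a'})$ are $\cO(d_W)$. So in both cases $\tau_J\geq\tau-C\eps(d_W+\eps)$, while the derivatives of $J$ are bounded uniformly. By Assumption~\ref{a:1} and Young's inequality, this gives \eqref{e:rough}.

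The Agmon identity yields $q_p(\tilde u)\leq(p\tau_0+(C_0+1)p^{1/2})\|\tilde u\|^2$. Together with \eqref{e:rough}, it gives $\|d_W\tilde u\|\leq C\eps\|\tilde u\|$. Thus a fixed fraction of the mass of $\tilde u$ lies in a set $\{d_W\leq C'\eps\}$. There the weight is bounded, and \eqref{e:agmon} follows.
\end{proof}

\subsection{Reduction to the lowest Landau level}

In this subsection Assumption~\ref{a:2} holds. Near a well, $\cK$ is then spanned by the $\partial_{t_a}$, and $\tau'=\tau$. We improve \eqref{e:split} by completing a second square.

\begin{lem}\label{l:fine}
For $u$ supported near $x_0\in W$,
\[
q_p(u)\geq\int S'(\Pi^vu)+\|\cC u\|^2+\int\big(p\tau_0+p^{1/2}\nu(x_0)+cp|y|^2-C\big)|u|^2,
\]
where $\cC u$ is a section of $\cK^*\otimes L^p$ with components
\[
(\cC u)_a=\partial_{t_a}u+p^{1/2}\big((Mt)_a+\cO(|y|+|t|^2)\big)u+\cO(1)u.
\]
\end{lem}

\begin{proof}
Let $t_*(y)$ be the minimum point of $t\mapsto\tau(y,t)$ and $\tau_*(y)$ the minimum value. Taylor's formula gives $\tau-\tau_*=\langle\mathsf G(t-t_*),t-t_*\rangle$, where $\mathsf G(y,t)$ is a smooth positive matrix and $\mathsf G(0)=M^2$. Let $F$ be the section of $\cK$ with components $(g_\cK^{-1})^{1/2}\mathsf G^{1/2}(t-t_*)$, where $g_\cK^{-1}=(g_\cK^{aa'})$. Then
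\[
|F|^2=\tau-\tau_*,\qquad\Div F(0)=\Tr M=\nu(x_0).
\]
Put $\nu_*(y)=\Div F(y,t_*(y))$. The function $\Div F-\nu_*$ vanishes on $\{t=t_*\}$. By Hadamard's lemma it equals $2g(F,F_1)$ for a smooth section $F_1$ of $\cK$.

Let $F_p=p^{1/2}F+F_1$ and $\cC u=(i\Pi^vu+uF_p^\flat)|_\cK$. Integration by parts gives
\[
\|\cC u\|^2=\|\Pi^vu|_\cK\|^2+\int(|F_p|^2-\Div F_p)|u|^2,
\]
and by construction
\[
|F_p|^2-\Div F_p=p(\tau-\tau_*)-p^{1/2}\nu_*+\cO(1).
\]
Insert this in \eqref{e:split}. Since $\tau_*\geq\tau_0+2c|y|^2$ and $\nu_*\geq\nu(x_0)-C|y|$, Young's inequality completes the proof.
\end{proof}

For $E\geq1$, let $\cT(E)$ be the span of the eigenfunctions of $\cD$ with eigenvalues at most $E$. The $\Gamma_r$ are affine combinations of the creation and annihilation operators of $\cD_x$. Hence any fixed polynomial $\mathsf P$ of degree $m$ satisfies
\begin{equation}\label{e:poly}
\|\mathsf P(\Gamma)f\|\leq CE^{m/2}\|f\|,\qquad f\in\cT(E).
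\end{equation}
For $f=(f_x)_{x\in W_0}$, put $\Phi_0f=\sum_x\iota_p(\Omega\otimes f_x\otimes\varphi)$, where $\iota_p,\Omega,\varphi$ refer to the well $x$. The charts are taken disjoint, so $\Phi_0$ is a contraction.

\begin{prop}\label{p:near}
There are constants $\Theta\geq1$ and $\theta>0$ with the following property. Suppose that either $E\geq1$ is fixed and $p$ is large, or $B$ is invertible at all wells and $1\leq E\leq\theta p$. Then:
\begin{enumerate}
\item $\|\Phi_0f\|\geq\frac78\|f\|$ for $f\in\cT(\Theta E)$;
\item if $\|u\|=1$ and $q_p(u)\leq\Lambda_p+E$, then $\|u-\Phi_0f\|\leq\frac18$ for some $f\in\cT(\Theta E)$ with $\|f\|\leq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that, in the second case, $p\geq1/\theta$ is large when $\theta$ is small. Choose a partition $\chi_*^2+\sum_{x\in W}\chi_x^2=1$. Here $\chi_x\geq0$ equals one near $x$ and is supported in the coordinate ball of radius $r_0$, on which $\chi=1$. Constants that may depend on $r_0$ are denoted by $C'$. Put $u_x=\chi_xu$ and $u_*=\chi_*u$. The IMS formula, \eqref{e:rough} for $u_*$, and Lemma~\ref{l:fine} for the $u_x$ give
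\begin{multline}\label{e:apriori}
p\|u_*\|^2+\sum_{x\in W}\Big(p^{1/2}(\nu(x)-\nu)\|u_x\|^2+p\|yu_x\|^2\\
+\int S'(\Pi^vu_x)+\|\cC u_x\|^2\Big)\leq C'E.
\end{multline}
Thus $u_*$ and the $u_x$ with $x\notin W_0$ are as small as we wish.

Let $x\in W_0$, and let $w$ be the rescaling of $\rho^{1/2}u_x$, so that $\iota_pw=u_x$. We estimate $w$ in each of the variables $\xi,T,z$.

First, $q_p(u_x)\leq(\tau_0+1)p$ for large $p$, so $\|\pi w\|\leq C$. The coefficients of $S'$ differ from their values at $x$ by $\cO(r_0)$. Hence \eqref{e:apriori} gives
\[
((H_0-\tau_0)w,w)=\sum_r\|(\pi_{2r-1}+i\pi_{2r})w\|^2\leq Cr_0+C'E/p.
\]

Second, suppose that $k>0$, so that $E$ is fixed. Then $\|Tw\|\leq C$ by \eqref{e:rough}, and $\|Yw\|^2\leq C'E$ by \eqref{e:apriori}. The formula for $\cC$ yields
\[
((\cM(0)-\nu)w,w)=\|(\partial_T+MT)w\|^2\leq Cr_0^2+C'\eps^2E.
\]

Third, $\|\Gamma w\|\leq\|Yw\|+C\|\pi w\|\leq C'E^{1/2}$. Hence $(\cD_xw,w)\leq C'E$, where $\cD_x$ acts in $z$ and is bounded below.

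Let $\Omega\otimes f_x\otimes\varphi$ be the orthogonal projection of $w$ onto the functions of this form with $f_x\in\cT(\Theta E)$. It is obtained by applying three commuting projections. The spectral gaps of $H_0$ and $\cM(0)$ and Chebyshev's inequality for $\cD_x$ give
\[
\|w-\Omega\otimes f_x\otimes\varphi\|^2\leq Cr_0+C'\big(\Theta^{-1}+E/p\big)+o(1),\qquad p\to\infty.
\]
Moreover $\sum\|f_x\|^2\leq1$ and $|u-\sum_{x\in W}u_x|\leq|u_*|$. Choosing first $r_0$ small, then $\Theta$ large, and then $\theta$ small, we obtain (2).

Finally, $1-\chi\leq C(h|Y|+\eps|T|)$. By \eqref{e:poly}, for $f\in\cT(\Theta E)$ the cut-off removes a norm of at most $C((\Theta E/p)^{1/2}+\eps)\|f\|$. This gives (1) after decreasing $\theta$.
\end{proof}

\begin{cor}\label{c:match}
In the situation of Proposition~\ref{p:near}, let $\cA$ be a self-adjoint operator in $\cT(\Theta E)$, and let $\Phi:\cT(\Theta E)\to C^\infty(X,L^p)$ be a linear map with
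\[
\|\Phi-\Phi_0\|\leq\tfrac18,\qquad\|(\Lap-\Lambda_p)\Phi-\Phi\cA\|\leq\delta.
\]
If $j\leq\dim\cT(\Theta E)$ and $\lambda_j(\cA)+2\delta\leq E$, then
\[
|\lambda_j(\Lap)-\Lambda_p-\lambda_j(\cA)|\leq2\delta.
\]
\end{cor}

\begin{proof}
We have $\|\Phi f\|\geq\frac34\|f\|$. Lemma~\ref{l:compare}, applied on the span of the first $j$ eigenvectors of $\cA$, gives $\lambda_j(\Lap)-\Lambda_p\leq\lambda_j(\cA)+2\delta\leq E$.

Let $u$ be a unit vector in the span $\cV$ of the first $j$ eigensections of $\Lap$. Choose $f$ by Proposition~\ref{p:near}(2). Then $\|u-\Phi f\|\leq\frac14$, so $\|\Phi^*u\|\geq|(u,\Phi f)|\geq\frac34$. Taking adjoints in the hypothesis shows that $\cA\Phi^*-\Phi^*(\Lap-\Lambda_p)$ has norm at most $\delta$ on $\cV$. Lemma~\ref{l:compare}, applied to $\Phi^*|_\cV$, gives the opposite inequality.
\end{proof}

\subsection{The case of constant rank}

\begin{proof}[Proof of Theorem~\ref{t:main}]
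Collect the series $\mu_i(h)$ of Theorem~\ref{t:qmodes} for all wells in $W_0$, and renumber them in lexicographic order of their coefficients. Then $\mu_j(0)=\mu_j$. Fix $j$ and $N$, and put $E=|\mu_j|+1$. On the fixed finite-dimensional space $\cT(\Theta E)$, define
\[
\cA\psi_i=\mu_i^{(N)}(h)\psi_i,\qquad\Phi\psi_i=\phi^p_{iN}.
\]
By Section~\ref{s:construction}, $\|\Phi-\Phi_0\|=\cO(\eps)$, and we may take $\delta=\cO(h^{N+1})$. For small $h$ we have $\lambda_j(\cA)=\mu_j^{(N)}(h)$. Corollary~\ref{c:match} gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sympl}]
Here $k=0$, so \eqref{e:Hconst} reads $H=\sum h^lH_{2l}$. The operators $H_{2l}$, $U_{2l}$ and $H'_{2l}$ have degree at most $l$ in $\Gamma$. Moreover $H_2'=0$ and $\cD_l=H'_{2l+4}$.

(1) Put $E=C_1j^{1/n}$, where $C_1\geq1$ is such that $|\mu_j|\leq E/2$ for all $j$. Suppose first that $E\leq c_1p$, with $c_1>0$ small. On $\cT(\Theta E)$ take $\cA=\cD$ and, at each well,
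\[
\Phi f=\iota_pw,\qquad w=(1+hU_2+h^2U_4)(\Omega\otimes f).
\]
By \eqref{e:poly}, $\|\Phi-\Phi_0\|\leq C(E/p)^{1/2}$. Taylor's formula in \eqref{e:Hconst} gives
\[
\|p^{-1}\Lap\iota_pw-\iota_p(H_0+hH_2+h^2H_4)w\|\leq Ch^3\sum_{|\gamma|\leq2}\|(1+|Y|)^3\pi^\gamma w\|.
\]
This includes the terms containing derivatives of $\chi$, because $h|Y|\geq c$ on their support. The expression
\[
(H_0+hH_2+h^2H_4-\tau_0)w-h^2(1+hU_2+h^2U_4)(\Omega\otimes\cD f)
\]
consists of terms $h^3$ and $h^4$ times operators of degree at most $3$ and $4$ in $\Gamma$, applied to $\Omega\otimes f$. By \eqref{e:poly}, we may take $\delta=Cp(E/p)^{3/2}$. For small $c_1$, Corollary~\ref{c:match} applies and gives (1).

Now suppose that $E>c_1p$. Choose $j$ disjoint balls of radius $\varrho=cj^{-1/(2n)}$. In the radial gauge, a bump function on such a ball has Rayleigh quotient at most $C(\varrho^{-2}+p^2\varrho^2)\leq CE$. So $\lambda_j(\Lap)$, $p\tau_0$ and $|\mu_j|$ are all at most $CE\leq C'E^{3/2}p^{-1/2}$, and (1) holds again.

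(2) Let $\cI$ be the reflection $Y\mapsto-Y$, which acts as the reflection in both $\xi$ and $z$. We have $\cI H_{2l}\cI=(-1)^lH_{2l}$. Therefore $\cD_l$ is a polynomial in $\Gamma$ of degree at most $l+2$ and parity $(-1)^l$. In particular $\cD_0$ has no linear term, and its Hermite eigenfunction $\psi_m$ has parity $(-1)^{|m|}$. The matrix \eqref{e:matrix} satisfies $\mathsf N(-h)=\cI\mathsf N(h)\cI$. Under our hypothesis, $\cI$ is scalar on the eigenspace. So $\mathsf N$ is a series in $h^2=p^{-1}$, and so are its formal eigenvalues.

(3) The numbers $a_{1,j}$ are the eigenvalues of the matrices $\mathsf N_1=P_\mu\cD_1P_\mu$. Write $\cD_0=c(x_0)+\sum\omega_r(2\mathsf a_r^*\mathsf a_r+1)$, with annihilation operators $\mathsf a_r$. The operator $\cD_1$ is a sum of monomials of degree one or three in the $\mathsf a_r,\mathsf a_r^*$. They shift eigenvalues by $\pm2\omega_r$ or by $2(\pm\omega_r\pm\omega_s\pm\omega_{s'})$. If no relation $\omega_r=\omega_s+\omega_{s'}$ holds, none of these shifts is zero, and $\mathsf N_1=0$.

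Suppose that $\omega_r=\omega_s+\omega_{s'}$ at $x_0$. Choose a real cubic form $\phi$ such that $\phi(\Gamma)$ equals $\mathsf a_r^*\mathsf a_s\mathsf a_{s'}+\mathsf a_{s'}^*\mathsf a_s^*\mathsf a_r$ up to linear terms. Replace $g$ by $(1+\chi_1\phi)^{-1}g$, where $\chi_1$ is a cut-off function at $x_0$ with small support. This preserves $W$ and the 2-jet of $g$, hence also $H_0,H_2,H_4$. It changes $H_6$ by $\sum_l\pi_l\phi(Y)\pi_l$ plus a linear function of $Y$. By Lemma~\ref{l:formal} and parity, $\cD_1$ changes by $\tau_0\phi(\Gamma)$ plus linear terms. This difference has a non-zero matrix element between the eigenfunctions $\mathsf a_s^*\mathsf a_{s'}^*\psi_0$ and $\mathsf a_r^*\psi_0$, which have the same eigenvalue. So the corresponding matrix $\mathsf N_1$ cannot vanish for both metrics.
\end{proof}

\subsection{The case of variable rank}

We prove the asymptotic formula of Theorem~\ref{t:general}; its sharpness is shown in Section~\ref{s:sharp}. In view of \eqref{e:upper}, it suffices to bound $\lambda_1(\Lap)$ from below.

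Let $u$ be a normalized ground state. It satisfies \eqref{e:agmon}. Fix a partition $\chi_*,\chi_x$ as in the proof of Proposition~\ref{p:near}. By the IMS formula, \eqref{e:rough} and \eqref{e:agmon},
\[
q_p(\chi_x\tilde u)\leq p\tau_0\|\chi_x\tilde u\|^2+Cp^{1/2}.
\]
Since $\tau'\geq\tau_0-Cd_W^2$, the estimates \eqref{e:split} and \eqref{e:agmon} give $\|\Pi(\chi_x\tilde u)|_\cK\|\leq C\eps^{-1}$. Removing the exponential weight, we obtain, for $u_x=\chi_xu$ and every $m\geq0$,
\begin{equation}\label{e:moments}
\|d_W^mu_x\|+\eps\|d_W^m\Pi u_x|_\cK\|+\eps^2\|d_W^m\Pi u_x\|\leq C_m\eps^m.
\end{equation}

Put $w=\rho^{1/2}u_x$. By Lemma~\ref{l:coord}, the components of $\rho^{-1/2}(D_t-p\alpha)w$ differ from $\Pi^vu_x(e_a)$ pointwise by at most
\[
C\big(d_W\,|\Pi u_x|_\cK|+d_W^2|\Pi u_x|+(1+pd_W^4)|u_x|\big).
\]
By \eqref{e:moments}, this has norm $\cO(1)$, while $\|\Pi^vu_x|_\cK\|=\cO(\eps^{-1})$. Also $p\int d_W^3|u_x|^2=\cO(\eps^{-1})$. Hence \eqref{e:split} gives
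\[
q_p(u_x)\geq p\tau_0\|u_x\|^2+\int_{\RR^d}\big(|(D_t-p\alpha)w|^2+pQ|w|^2\big)\,dy\,dt-Cp^{1/4}.
\]
Substitute $(y,t)=\eps(\eta,T)$ and apply \eqref{e:nu} for each $\eta$. The integral is then seen to be at least $p^{1/2}\nu(x)\|u_x\|^2$. Finally, $q_p(\chi_*u)\geq\Lambda_p\|\chi_*u\|^2$ for large $p$, by \eqref{e:rough}. The IMS formula gives $\lambda_1(\Lap)\geq\Lambda_p-Cp^{1/4}$, as required.

\section{Examples with variable rank}\label{s:example}

\subsection{An oscillating ground state energy}

We prove Theorem~\ref{t:example}. Let $(r,\theta)$ be polar coordinates in $\RR^2_y$. On $\RR^2_y\times\RR^2_t$ put
\[
I=\tfrac12r^2,\qquad\beta=\tfrac12(t_1dt_2-t_2dt_1),\qquad\vartheta=d\theta+\beta,
\]
and define
\[
g=|dt|^2+\frac{1+\frac35I}{1+|t|^2}\,(dr^2+r^2\vartheta^2),\qquad A=I\vartheta.
\]
Both are smooth across $y=0$. Since $\bB=r\,dr\wedge\vartheta+I\,dt_1\wedge dt_2$, we have
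\[
\tau=\frac{1+|t|^2}{1+\frac35I}+I=1+|t|^2+\tfrac15|y|^2+\cO(|x|^4).
\]
So $\tau$ is smooth and has a non-degenerate local minimum at the origin. The rank of $\bB$ is two on $\{y=0\}$ and four elsewhere.

Transfer these data to a small ball in $X$ and extend them arbitrarily. The vanishing of a 2-form imposes six conditions. By Thom's transversality theorem, a small perturbation of $A$ away from the origin therefore makes $dA$ nowhere zero. Now multiply $g$ by a function with values in $(0,1]$ which equals one near the origin and is small outside a slightly larger ball. Then $W=\{0\}$ and Assumption~\ref{a:1} holds.

By \eqref{e:upper}, \eqref{e:agmon} and the Agmon identity, $\lambda_1(\Lap)$ agrees up to $\cO(p^{-\infty})$ with the lowest Dirichlet eigenvalue on $\{|y|<p^{-1/5},\ |t|<p^{-1/5}\}$. There the variables separate. After conjugation by $(1+|t|^2)^{1/2}$, the operator becomes, on functions of angular momentum $D_\theta=m\in\ZZ$,
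\begin{equation}\label{e:separated}
(1+|t|^2)\,\mathcal L+|D_t-m\beta|^2+\frac{|t|^2-2}{(1+|t|^2)^2},
\end{equation}
where
\[
\mathcal L=(1+\tfrac35I)^{-1}\big(|D_y|^2-pm+\tfrac14p^2r^2\big).
\]
Let $E_m$ be the lowest Dirichlet eigenvalue of \eqref{e:separated}. It is obtained by replacing $\mathcal L$ with its lowest Dirichlet eigenvalue in the sector $m$.

If $m<0$, then $\mathcal L\geq2p$, so this sector can be ignored. For $m\geq0$, let $\gamma_m\in(0,p)$ be the solution of
\[
\gamma=(m+1)s-pm,\qquad s=\big(p^2-\tfrac65\gamma\big)^{1/2}.
\]
Equivalently,
\begin{equation}\label{e:gamma}
\gamma\Big(1+\frac{6(m+1)}{5(p+s)}\Big)=p.
\end{equation}
The operator $(1+\frac35I)(\mathcal L-\gamma_m)$ equals $|D_y|^2+\frac14s^2r^2-(m+1)s$. In the sector $m$ on $\RR^2$, it is non-negative and annihilates $r^me^{im\theta}e^{-sr^2/4}$. So the lowest Dirichlet eigenvalue of $\mathcal L$ is at least $\gamma_m$. If $m=\cO(p^{1/2})$, it equals $\gamma_m+\cO(p^{-\infty})$, because this eigenfunction is then concentrated in $r=\cO(p^{-1/4})$.

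By \eqref{e:gamma}, $\gamma_m\geq p-\frac23(m+1)$ for large $p$. Since $|D_t-m\beta|^2\geq m$, we get $E_m\geq p+\frac13m-C$. Thus only $0\leq m\leq Cp^{1/2}$ matter. On our domain the last term of \eqref{e:separated} is $-2+5|t|^2+\cO(p^{-4/5})$. The operator $|D_t-m\beta|^2+\omega^2|t|^2$ on $\RR^2$ has a Gaussian ground state with energy $(m^2+4\omega^2)^{1/2}$. Hence, uniformly in these $m$,
\[
E_m=\gamma_m-2+(m^2+4\gamma_m+20)^{1/2}+\cO(p^{-4/5}).
\]

Put $\sigma=mh$. By \eqref{e:gamma} and the implicit function theorem, $h^2\gamma_m$ is a smooth function of $(\sigma,h)$ near $h=0$, equal to $1-\frac35\sigma h+\cO(h^2)$. Therefore
\[
E_m=p+h^{-1}\cF(mh,h)+\cO(p^{-4/5}),\qquad\cF(\sigma,0)=(\sigma^2+4)^{1/2}-\tfrac35\sigma,
\]
with $\cF$ smooth. The function $\cF(\cdot,0)$ is strictly convex. Its minimum $\frac85$ is attained at $\sigma=\frac32$, where its second derivative is $\frac{32}{125}$. For small $h$, the function $\cF(\cdot,h)$ is still strictly convex on the relevant interval. It has a minimum point $\sigma(h)=\frac32+c_2h+\cO(h^2)$, and the minimum value is $\frac85+c_0h+c_1h^2+\cO(h^3)$. Taylor's formula at $\sigma(h)$ gives
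\[
\min_m\cF(mh,h)=\tfrac85+c_0h+c_1h^2+\tfrac{16}{125}h^2\dist\big(\tfrac32h^{-1}+c_2,\ZZ\big)^2+\cO(h^3).
\]
This is the formula of Theorem~\ref{t:example}.

The numbers $\frac32p^{1/2}$, $p\in\NN$, are dense modulo one. So the sequence $p^{1/2}(\lambda_1(\Lap)-p-\frac85p^{1/2}-c_0)$ is bounded and has no limit. This excludes a complete expansion in powers of $p$.

\subsection{Optimality of the remainder}\label{s:sharp}

It remains to prove the last assertion of Theorem~\ref{t:general}. The coordinates of the example are as in Lemma~\ref{l:coord}, with $\alpha=I\beta$ and $Q=|t|^2-\frac35I$. The lowest eigenvalue of $\cM(\eta)$ is $\cF(\frac12|\eta|^2,0)$. So $\nu=\frac85$, and we may take $\eta=(\sqrt3,0)$.

Replace $g$ by $(1+\gamma\chi_1y_1^3)^{-1}g$, where $\gamma\in\RR$ and $\chi_1$ is a cut-off function at the origin with sufficiently small support. This preserves Assumption~\ref{a:1}, the number $\nu$ and the operators $H_0,H_1,H_2$. It adds $3^{3/2}\gamma H_0$ to $H_3$, and hence adds the constant $3^{3/2}\gamma$ to $H_3'$. Fix a normalized $f\in\cS(\RR_z)$. By \eqref{e:taylor} and \eqref{e:H2}, the section
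\[
\iota_p(1+\eps U_1+\eps^2U_2+\eps^3U_3)(\Omega\otimes f\otimes\varphi)
\]
has Rayleigh quotient
\[
\Lambda_p+p^{1/4}\big(H_3'(f\otimes\varphi),f\otimes\varphi\big)+\cO(1).
\]
For a suitable $\gamma$, the coefficient of $p^{1/4}$ is negative. Then $\lambda_1(\Lap)\leq\Lambda_p-cp^{1/4}$ for some $c>0$ and all large $p$. This completes the proof of Theorem~\ref{t:general}.

\end{document}
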